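\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\kb}{{\overline k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{^{\mathrm{u}}}
\newcommand{\us}{^{\mathrm{us}}}
\newcommand{\der}{^{\mathrm{der}}}

\title{The elementary obstruction over local fields\\ of positive characteristic}
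\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

MSC Primary: 14G05, 14G20, 14M17

MSC Secondary: 11E72, 14F22, 14G17, 20G25

\medskip

{\bf Abstract}

Borovoi, Colliot-Th\'el\`ene and Skorobogatov proved that over a $p$-adic field the elementary obstruction decides whether a homogeneous space with connected stabilizers has a rational point. We extend their theorem to local fields of characteristic $p>0$. For a smooth connected group $G$, not necessarily affine, let $c(G)$ be the nilpotency class of the Cartan subgroups of the quotient of $G$ by its split unipotent radical. The theorem holds for all homogeneous spaces of $G$ with smooth connected stabilizers if $c(G)\leq 1$, a condition which is automatic in characteristic zero. It holds for all torsors of $G$ if $c(G)<p$. Both bounds are optimal, over every local field of characteristic $p$.

\bigskip

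{\bf R\'esum\'e}

On \'etend aux corps locaux de caract\'eristique $p>0$ le th\'eor\`eme de Borovoi, Colliot-Th\'el\`ene et Skorobogatov sur l'obstruction \'el\'ementaire. Il faut pour cela borner une classe de nilpotence, par $1$ pour les espaces homog\`enes et par $p-1$ pour les torseurs. Ces deux bornes sont optimales.

\section{Introduction}

Let $k$ be a field, $k_s\subset\kb$ a separable and an algebraic closure of $k$, and $\g={\rm Gal}(k_s/k)$. Let $X$ be a smooth geometrically integral $k$-variety, and let $k_s(X)$ be the function field of $X_s=X\times_kk_s$. The elementary obstruction $ob(X)$ of Colliot-Th\'el\`ene and Sansuc \cite{CS} is the class of the extension of $\g$-modules
$$1\to k_s^*\to k_s(X)^*\to k_s(X)^*/k_s^*\to 1.$$
If $X$ has a $k$-point then $ob(X)=0$, and if $ob(X)=0$ then $X$ has the following property:

\medskip
(B) \emph{The map $\Br k\to\Br k(X)$ is injective.}
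\medskip

The main theorem of Borovoi, Colliot-Th\'el\`ene and Skorobogatov (\cite{BCS}, Thm.~3.3 and Cor.~3.4) reverses both implications when $k$ is a henselian local field of characteristic zero and $X$ is a homogeneous space of a connected algebraic group, with connected stabilizers. Does this remain true in characteristic $p>0$? There, unipotent groups have non-trivial torsors, and a group without unipotent radical need not be an extension of an abelian variety by a reductive group.

The answer depends on a numerical invariant. Let $G$ be a smooth connected $k$-group, affine or not, and let $G\us$ be its largest split unipotent normal $k$-subgroup. We write $c(G)$ for the nilpotency class of the centralizer of a maximal torus in $G/G\us$. One has $c(G)\leq 1$ if $G$ is commutative, if $G$ is pseudo-reductive, or if $G$ is defined over a perfect subfield of $k$. In particular $c(G)\le1$ always holds in characteristic zero. For a local field $k$ of characteristic $p>0$ we obtain the following results.

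\medskip

(i) If $c(G)\leq 1$, a homogeneous space $X$ of $G$ with smooth connected stabilizers has a $k$-point if and only if $ob(X)=0$, if and only if it satisfies (B) (Theorem \ref{main} (a)).

(ii) For torsors of $G$ the same conclusion holds as soon as $c(G)<p$ (Theorem \ref{main} (b)). This covers all smooth connected groups of dimension less than $p$.

(iii) The bound in (ii) is optimal. For every $k$ there is a torsor $X$ of a smooth connected unipotent group of class $p$ such that $ob(X)=0$, although all closed points of $X$ have degree divisible by $p$ (Proposition \ref{ex2}).

(iv) The bound in (i) is optimal. For $p=2$ this follows from (iii). For $p$ odd and every $k$ there is a three-dimensional homogeneous space $X$ of a smooth connected unipotent group of class $2$, with smooth connected stabilizers, such that $ob(X)=0$ and $X(k)=\emptyset$ (Proposition \ref{ex1}).

\medskip

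Statements (i) and (ii) also hold over excellent henselian local fields. Certain non-smooth or disconnected stabilizers can be allowed (Theorem \ref{relaxed}). We do not settle whether (i) holds for all connected non-smooth stabilizers.

For torsors of commutative or pseudo-reductive groups, (i) should be regarded as a consequence of the work on local duality of Rosengarten \cite{R1,R3} and Gonz\'alez-Avil\'es \cite{GA}. Over global function fields, the Brauer--Manin obstruction on homogeneous spaces was studied by Demarche and Harari \cite{DH} for reductive groups and stabilizers, and by \DJ onlagi\'c \cite{Do} for affine groups with split unipotent radical and smooth connected stabilizers. Here $G$ may have both a wound unipotent radical and a non-affine part, and in (ii) the wound part may be non-commutative. Rosengarten \cite{R2} showed that non-commutative wound groups violate several other arithmetic theorems. Our examples, like his, are descendants of a group constructed by Gabber.

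The plan of the proof of (i) and (ii) is that of \cite{BCS}, which goes back to Borovoi \cite{B96}. The role of semiabelian varieties is taken over by nilpotent groups of class less than $p$. By means of Lazard's correspondence we turn their torsors into torsors of commutative groups without changing the underlying variety, and (B) depends only on that variety.

\section{Elementary obstruction}

\subsection{Preliminaries}

A $k$-group is a group scheme of finite type over $k$. Cohomology is flat cohomology. A \emph{henselian local field} is the fraction field of an excellent henselian discrete valuation ring with finite residue field. We call it a \emph{local field} if it is complete.

\begin{lem}\label{facts}
Let $X$ and $Y$ be smooth geometrically integral varieties over a field $k$.

{\rm (i)} If $X(k)\neq\emptyset$, then $ob(X)=0$. If $ob(X)=0$, then $X$ satisfies {\rm (B)}.

{\rm (ii)} If $X$ has a zero-cycle of degree $1$, then $X$ satisfies {\rm (B)}.

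{\rm (iii)} If $X$ satisfies {\rm (B)} and there is a rational map from $X$ to $Y$, then $Y$ satisfies {\rm (B)}.

{\rm (iv)} Let $k$ be a henselian local field with completion $\hat k$. If $X$ satisfies {\rm (B)}, so does $X_{\hat k}$. If $X(\hat k)\neq\emptyset$, then $X(k)\neq\emptyset$.
\end{lem}

{\em Proof\/} For (i) see \cite{CS}, Prop.~2.2.2 and 2.2.5. Since $\Br X$ injects into $\Br k(X)$, property (B) means that $\Br k\to\Br X$ is injective. This gives (iii). It also gives (ii), because a class split by a field extension of degree $n$ is killed by $n$. For (iv) we argue as in \cite{BCS}, 2.2. By Greenberg's theorem \cite{Gr}, every finitely generated $k$-subalgebra of $\hat k$ has a $k$-homomorphism to $k$. This gives the statement on points and the injectivity of $\Br X\to\Br X_{\hat k}$. Finally, $\Br k=\Br\hat k$. QED

\subsection{The Brauer group and forms of affine space}

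In characteristic zero, (B) implies $ob(X)=0$ for all varieties over a local field (\cite{BCS}, Thm.~2.5). The following analogue will be needed for the examples.

\begin{prop}\label{affine}
Let $k$ be a local field of characteristic $p>0$, and let $X$ be a $k$-variety such that $X_\kb$ is an affine space. If $X$ satisfies {\rm (B)}, then $ob(X)=0$.
\end{prop}

{\em Proof\/} A line bundle on $X_s$ becomes trivial over a finite purely inseparable extension, so $M=\Pic X_s$ is a $p$-primary torsion group. There is an exact sequence
$$0\to k_s(X)^*/k_s^*\to\Div X_s\to M\to 0.$$
By Hilbert's theorem 90, $\Ext^1_\g(\Div X_s,k_s^*)=0$. It therefore suffices to show that the image $e\in\Ext^2_\g(M,k_s^*)$ of $ob(X)$ is zero. Up to sign, the Yoneda product with $e$ is the composite map
$$M^\g\to\HH^1(k,k_s(X)^*/k_s^*)\to\Br k.$$
Its image dies in $\Br k(X)$, so it is zero by (B).

It remains to see that $\Ext^2_\g(M,k_s^*)\to\Hom(M^\g,\Q/\Z)$ is injective. Write $M$ as the filtered union of its finite submodules $M_i$. The standard resolution of a filtered colimit by direct sums gives a spectral sequence
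$${\varprojlim}^a\,\Ext^b_\g(M_i,k_s^*)\Rightarrow\Ext^{a+b}_\g(M,k_s^*).$$
The terms with $b=0$ vanish, since $k_s^*$ has no $p$-torsion. For $b=1,2$, local duality (\cite{Milne}, I, Thm.~2.1) identifies $\Ext^b_\g(M_i,k_s^*)$ with $\Hom(\HH^{2-b}(k,M_i),\Q/\Z)$. As $\Q/\Z$ is injective, the dual of a filtered direct system has no higher inverse limits. Hence $\Ext^2_\g(M,k_s^*)=\varprojlim\Hom(M_i^\g,\Q/\Z)=\Hom(M^\g,\Q/\Z)$. QED

\section{Homogeneous spaces}

Except in Theorem \ref{main} and its corollary, $k$ now has characteristic $p>0$. Groups act on the right, homogeneous spaces are smooth, and stabilizers are taken in the sense of schemes.

\subsection{Structure of algebraic groups}\label{structure}

Let $G$ be a smooth connected $k$-group. We recall some facts, for which we refer to \cite{Brion}. There is a normal affine $k$-subgroup of $G$, possibly not smooth, with an abelian variety as quotient. The quotient of $G$ by its centre is affine. Over $\kb$, the group $G$ is generated by its largest smooth connected affine subgroup $G_{\rm aff}$ and a central semiabelian variety $G_{\rm ant}$. Thus the derived group $G\der$ is affine. If $G$ is nilpotent, then $G\der$ is unipotent, and $G_\kb$ is a central extension of a unipotent group by a semiabelian variety.

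Let $L\subset G$ be the inverse image of the maximal torus of $G/G\der$. This is a smooth connected affine normal subgroup, and $L_\kb$ contains all tori of $G_\kb$. So the maximal $k$-tori of $G$ remain maximal over $\kb$, where they are conjugate. We call their centralizers the \emph{Cartan subgroups} of $G$. Over $\kb$ such a subgroup is generated by $G_{\rm ant}$ and a Cartan subgroup of $G_{\rm aff}$. Hence Cartan subgroups are smooth, connected and nilpotent, and a surjective homomorphism maps Cartan subgroups onto Cartan subgroups. It follows that $c(G)$ is well defined, that $c(G)\leq\dim G$, and that $c(G)$ does not increase when we pass to a quotient of $G$ or extend the ground field.

We write $G^\infty$ for the last term of the derived series of $G$. It is smooth, connected, affine and perfect, so the quotient of $G^\infty_\kb$ by its unipotent radical is semisimple. We say that $G^\infty$ is \emph{simply connected} if that quotient is. For affine $G$ we write $G\uu$ for the $k$-unipotent radical, so that $G/G\uu$ is pseudo-reductive.

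If $X$ is a homogeneous space of $G$ and $N\subset G$ is a smooth connected normal $k$-subgroup, the quotient sheaf $X/N$ becomes a quasi-projective variety over a finite extension of $k$. It is therefore a variety, and a homogeneous space of $G/N$. The fibres of $X\to X/N$ are homogeneous spaces of $N$.

\begin{lem}\label{cartan}
Assume that $G\us=1$. Let $C$ be a Cartan subgroup of $G$ and put $E=G^\infty$. Then $G=E\cdot C$. The group $E\uu$ is central in $E$ and is contained in $C$.
\end{lem}

{\em Proof\/} The groups $L\us$ and $E\us$ are normalized by $G(k_s)$, so they are trivial. Thus $L\uu$ and $E\uu$ are wound, and all tori of $G$ act trivially on them (\cite{CGP}, B.3.4 and B.4.4). The perfect group $E$ is generated by tori (\cite{CGP}, A.2.11), which gives the second assertion. The pseudo-reductive group $L/L\uu$ is generated by a Cartan subgroup and by its derived group, which is perfect (\cite{CGP}, 1.2.6). Since $L\uu\subset C$, we get $L=E\cdot(C\cap L)$. Finally, $C$ maps onto the commutative group $G/L$. QED

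\medskip

The next lemma adapts the $z$-extensions used in \cite{BCS}, Prop.~3.1.

\begin{lem}\label{zext}
Assume that $G\us=1$ and $c(G)\leq c$, where $c\geq1$. There is a central extension
$$1\to P\to G'\to G\to 1$$
with $P$ smooth, connected and affine, such that $(G')\us=1$, $c(G')\leq c$, and $(G')^\infty$ is simply connected.
\end{lem}

{\em Proof\/} Let $D$ be the quotient of $G^\infty_\kb$ by its unipotent radical. Conjugation gives a homomorphism $G_\kb\to D^{\rm ad}$. Embedding the centre of the simply connected cover $D^{\rm sc}$ into a torus, we obtain a central extension $\widetilde D$ of $D^{\rm ad}$ by $\Gm^r$ whose derived group is $D^{\rm sc}$. All this is defined over a finite extension $K/k$, not necessarily separable. Put
$$G'=G\times_{R_{K/k}(D^{\rm ad})}R_{K/k}(\widetilde D).$$
Weil restriction preserves smooth surjections, so $G'$ is a central extension of $G$ by $P=R_{K/k}(\Gm^r)$.

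The group $P(k_s)$ has no $p$-torsion, so $P$ has no non-trivial smooth connected unipotent $k$-subgroup. Both $(G')\us$ and the $(c+1)$-st term of the lower central series of a Cartan subgroup of $G'$ are smooth connected unipotent subgroups of $P$. Hence they are trivial.

Let $D'$ be the analogue of $D$ for $G'$. The map $(G')^\infty\to G^\infty$ is surjective with central kernel, so $D'\to D^{\rm ad}$ is a central isogeny. By construction it factors through the derived group $D^{\rm sc}$ of $\widetilde D$. Thus $D'=D^{\rm sc}$. QED

\subsection{Local fields: nilpotent groups}

We begin with commutative groups, where the result follows from known duality theorems (compare \cite{GA}).

\begin{prop}\label{comm}
Let $k$ be a local field and $G$ a smooth connected commutative $k$-group. A torsor $X$ of $G$ which satisfies {\rm (B)} is trivial.
\end{prop}

{\em Proof\/} Let $\xi\in\HH^1(k,G)$ be the class of $X$. We take $\Ext$ groups in the category of abelian fppf sheaves over $k$. The Yoneda product of $\xi$ with an element of $\Ext^1(G,\Gm)$ is a class in $\Br k$ which dies over $k(X)$, because $\xi$ does. By (B), $\xi$ is orthogonal to $\Ext^1(G,\Gm)$.

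Choose an exact sequence $0\to H\to G\to A\to 0$ with $H$ affine and $A$ an abelian variety. Let $A^t$ be the dual of $A$ and let $\hat H$ be the sheaf of characters of $H$. We use two theorems.

(1) The Tate pairings identify $\HH^1(k,A)$ and $\HH^1(k,A^t)$ with the Pontryagin duals of $A^t(k)$ and $A(k)$ (\cite{Milne}, III, Thm.~7.8).

(2) The group $\HH^1(k,H)$ is locally compact and Hausdorff, and the cup-product identifies $\HH^1(k,\hat H)$ with its Pontryagin dual (\cite{R1}, \S1.2). By the definition of the topology, the boundary map $\delta:A(k)\to\HH^1(k,H)$ is continuous.

The image of $\xi$ in $\HH^1(k,A)$ is orthogonal to $\Ext^1(A,\Gm)=A^t(k)$, so it is zero by (1). Lift $\xi$ to $\eta\in\HH^1(k,H)$, and suppose that $\xi\neq0$. Then $\eta$ lies outside the compact subgroup $\delta(A(k))$. By (2), some $\alpha\in\HH^1(k,\hat H)$ is orthogonal to $\delta(A(k))$ but not to $\eta$.

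Since $\mathcal{H}om(A,\Gm)=0$ and $\mathcal{E}xt^1(A,\Gm)=A^t$, the morphism
$$\hat H\to R\mathcal{H}om(H,\Gm)\to R\mathcal{H}om(A,\Gm)[1]$$
factors through $A^t$. Hence the boundary of $\alpha$ in $\Ext^2(A,\Gm)$ comes from a class $\alpha'\in\HH^1(k,A^t)$. The Tate pairing of $\alpha'$ with $a\in A(k)$ is $\pm\,\alpha\cup\delta(a)=0$, so $\alpha'=0$ by (1). Therefore the image of $\alpha$ in $\Ext^1(H,\Gm)$ lifts to $\Ext^1(G,\Gm)$. The product of this lift with $\xi$ is $\pm\,\alpha\cup\eta\neq0$, a contradiction. QED

\begin{lem}\label{lazard}
Let $N$ be a smooth connected nilpotent $k$-group of class less than $p$. The variety $N$ carries a commutative $k$-group law $+$ such that $z+x=zx$ whenever $z$ is central in $N$.
\end{lem}

{\em Proof\/} We use Lazard's inversion of the Campbell--Hausdorff formula (\cite{La}; \cite{Kh}, Ch.~10). It provides a word
$$w(x,y)=xy\prod_i c_i(x,y)^{r_i},$$
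where the $c_i$ are finitely many iterated commutators of length at least $2$ and $r_i\in\Z_{(p)}$, with the following property. On any nilpotent group of class less than $p$ which is uniquely $\ell$-divisible for all primes $\ell\neq p$, the word $w$ defines a commutative group law, with the original neutral element and inverse.

The unipotent group $N\der$ is killed by some $p^m$. Replacing each $r_i$ by an integer congruent to it modulo $p^m$, we obtain a $k$-morphism $+:N\times N\to N$. Clearly $z+x=zx$ for central $z$.

It suffices to check the axioms of a commutative group on $\kb$-points. The group $N_\kb$ is a central extension of a unipotent group by a semiabelian variety $S$. Let $\Lambda\subset S(\kb)$ be the prime-to-$p$ torsion subgroup. Then $N(\kb)/\Lambda$ is uniquely $\ell$-divisible for all $\ell\ne p$, and $+$ induces the law $w$ on it. On $(N/N\der)(\kb)$ it induces the given commutative law. Since $\Lambda\cap N\der(\kb)=1$, the group $N(\kb)$ embeds into the product of these two groups, and the axioms follow. QED

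\begin{theo}\label{nilp}
Let $k$ be a local field and $N$ a smooth connected nilpotent $k$-group of class less than $p$. A torsor $X$ of $N$ which satisfies {\rm (B)} is trivial.
\end{theo}

{\em Proof\/} We use induction on the class of $N$. Let $Z$ be the last non-trivial term of the lower central series of $N$. The torsor $X/Z$ of $N/Z$ satisfies (B), so it has a $k$-point. The fibre of $X$ over this point is a torsor $X_0$ of $Z$, and $X$ is the contracted product $X_0\times^ZN$.

Let $N^+$ be the commutative group of Lemma \ref{lazard}. Then $Z$ is a subgroup of $N^+$, and its translation actions on $N$ and on $N^+$ coincide. Hence the variety $X$ is isomorphic to $X_0\times^ZN^+$, which is a torsor of $N^+$. By Proposition \ref{comm} it has a $k$-point. QED

\subsection{Local fields: perfect groups}

If $X$ is a homogeneous space of $G$, the quotient stack $[X/G]$ is a gerbe over $k$. It is neutral if and only if some torsor of $G$ maps equivariantly to $X$. All our gerbes are algebraic stacks of finite type. By the \emph{band} of a gerbe we mean the automorphism group scheme of an object over $\kb$. The band of $[X/G]$ is the geometric stabilizer.

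A gerbe $\mathcal G$ can be divided by a closed normal subgroup $N$ of its inertia (\cite{AOV}, Appendix A). The fibre of $\mathcal G$ over a $k$-point of the quotient is a gerbe with band $N$. This applies to the centre and to the terms of the derived series of an affine band, since their formation commutes with flat base change.

The second part of the next lemma is a variant of a theorem of Douai on semisimple bands. See \cite{B93} for that theorem and \cite{Do} for pseudo-reductive bands.

\begin{lem}\label{gerbe}
Let $\mathcal G$ be a gerbe over $k$ with affine band $H$.

{\rm (i)} If $H$ is unipotent, then $\mathcal G$ is neutral.

{\rm (ii)} If $k$ is a local field and $H$ has a smooth connected perfect normal subgroup with unipotent quotient, then $\mathcal G$ is neutral.
\end{lem}

{\em Proof\/} (i) A commutative unipotent $k$-group $Z$ embeds into a Weil restriction of a product of groups of Witt vectors. This group and its quotient by $Z$ are split unipotent, so $\HH^2(k,Z)=0$. This settles the commutative case. In general, divide by the centre and use induction on the nilpotency class of $H$.

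(ii) Dividing by the last term of the derived series and using (i), we may assume that $H$ is smooth, connected and perfect. Choose an object of $\mathcal G$ over $k_s$, and write $H$ for its automorphism group. Then $\mathcal G$ is described by an extension
$$1\to H(k_s)\to\mathcal E\to\g\to1,$$
where $\mathcal E$ acts on $H$ by semilinear automorphisms (see \cite{FSS}).

Let $T\subset H$ be a maximal torus and $C$ its centralizer. Let $\Phi\subset\hat T$ be the root system of the maximal reductive quotient of $H_\kb$, and $W=N_H(T)(k_s)/C(k_s)$ its Weyl group. As $H$ is perfect, $\Phi$ spans $\hat T\otimes\Q$. The maximal tori of $H$ are conjugate under $H(k_s)$ (\cite{CGP}, C.2.3), so the stabilizer $\mathcal E_T$ of $T$ in $\mathcal E$ maps onto $\g$. Its action on $\Phi$ induces a continuous homomorphism $\rho:\g\to\Aut(\Phi)/W$.

Every semisimple group over $k$ has an anisotropic maximal torus (\cite{DB}, \S2.4). We apply this to the quasi-split adjoint group defined by $\Phi$ and $\rho$. The Galois action on the characters of such a torus is a continuous lift $\varphi:\g\to\Aut(\Phi)$ of $\rho$ which fixes no non-zero vector of $\hat T\otimes\Q$. Consider the elements of $\mathcal E_T$ which act on $\Phi$ by $\varphi(s)$, where $s$ is their image in $\g$. They form an extension of $\g$ by $C(k_s)$, and so define a gerbe $\mathcal C$ with band $C$ and a morphism $\mathcal C\to\mathcal G$.

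The torus $T$ is central in $C$, and $C/T$ is unipotent. By (i), the quotient of $\mathcal C$ by $T$ has a $k$-point. The fibre over this point is classified by an element of $\HH^2(k,T_\varphi)$, where $T_\varphi$ is the $k$-form of $T$ given by $\varphi$. Since $T_\varphi$ is anisotropic, this group is zero by Tate--Nakayama duality (\cite{Milne}, I.2). QED

\medskip

We need two facts on a perfect simply connected pseudo-reductive group $D$ over a local field $k$:

\medskip
(a) $\HH^1(k,D)=1$;

(b) if $D$ has a split maximal torus, then the group $D(k)$ is perfect.
\medskip

\noindent Fact (a) is the extension of the Bruhat--Tits theorem proved in \cite{Ng}. For (b), recall that $D$ is a product of Weil restrictions of simply connected semisimple groups, basic exotic groups and basic non-reduced groups (\cite{Ng}, \S3). Since $[k:k^p]=p$, a group of either of the last two kinds has a surjective homomorphism to a Weil restriction of a simply connected semisimple group which is bijective on rational points (\cite{CGP}, 7.3.3 and \S9.9). So in case (b), $D(k)$ is a product of groups of points of split simply connected semisimple groups over infinite fields, and these are perfect.

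\begin{prop}\label{sc}
Let $k$ be a local field and $G$ a smooth connected $k$-group with $G\us=1$ and $c(G)<p$. If $E=G^\infty$ is simply connected, then $\HH^1(k,E)=1$.
\end{prop}

{\em Proof\/} Put $Z=E\uu$ and $D=E/Z$. By Lemma \ref{cartan}, $Z$ is central in $E$. In view of (a), it suffices to prove that $\HH^1(k,Z)=0$.

Let $T$ be a maximal torus of $G$, and let $C$ be the centralizer of $T$ in $E$. This is a smooth connected nilpotent group of class less than $p$, and it contains $Z$. A general cocharacter of $T_s$ defines split unipotent subgroups $U^\pm\subset E_s$, normalized by $C_s$, such that the product map
\begin{equation}\label{cell}
U^-\times C_s\times U^+\to E_s
\end{equation}
is an open immersion (\cite{CGP}, 2.1.8--2.1.11). The subgroup generated by $U^+$ and $U^-$ is thus normal, with nilpotent quotient. As $E$ is perfect, this subgroup is $E_s$.

We claim that $\Pic E_s=0$. Since $E$ is simply connected, $\Pic E_\kb=0$. So a $\Gm$-torsor over $E_s$ becomes trivial over some finite extension $k'/k_s$. It is then the pull-back of the torsor
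$$R_{k'/k_s}(\Gm)\to J=R_{k'/k_s}(\Gm)/\Gm$$
along a morphism $f:E_s\to J$. Any morphism from an affine space over $k_s$ to $J$ is constant, for it lifts to $R_{k'/k_s}(\Gm)$, and units of a polynomial ring over $k'$ are constant. Hence $f(gu)=f(g)$ for all $g\in E(k_s)$ and $u\in U^\pm(k_s)$. It follows that $f$ is constant, which proves the claim. By (\ref{cell}), the restriction $\Pic E_s\to\Pic C_s$ is surjective. Thus $\Pic C_s=0$.

Choose a finite separable extension $K/k$ over which $D$ has a split maximal torus and all characters of $C_s$ are defined. Let $Y$ be a torsor of $C$ over $K$. By Rosenlicht's lemma, $k_s[Y]^*/k_s^*$ is a lattice with trivial Galois action. By Hilbert's theorem 90, $k_s^*$ is a direct summand of the Galois module $k_s[Y]^*$. As $\Pic Y_s=0$, the Hochschild--Serre spectral sequence shows that $\HH^2(K,k_s[Y]^*)$ injects into $\Br Y$. So $Y$ satisfies (B), and Theorem \ref{nilp} gives $\HH^1(K,C)=1$.

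The map $\HH^1(K,Z)\to\HH^1(K,E)$ factors through $\HH^1(K,C)$, so the boundary map $D(K)\to\HH^1(K,Z)$ is surjective. It is a homomorphism because $Z$ is central. By (b) we get $\HH^1(K,Z)=0$. Finally, the norm $R_{K/k}(Z_K)\to Z$ is surjective, and its kernel is commutative and unipotent, hence has trivial $\HH^2$. So $\HH^1(K,Z)$ maps onto $\HH^1(k,Z)$. QED

\subsection{Local fields: main theorem}

\begin{theo}\label{main}
Let $k$ be a henselian local field of characteristic $p\geq0$, and let $G$ be a smooth connected $k$-group, not necessarily affine. Let $X$ be a homogeneous space of $G$ whose geometric stabilizers are smooth and connected. Assume one of the following:

{\rm (a)} $c(G)\leq1$ (this is automatic if $p=0$);

{\rm (b)} $c(G)<p$ and $X$ is a torsor of $G$.

\noindent Then the conditions $X(k)\neq\emptyset$, $ob(X)=0$ and {\rm (B)} are equivalent.
\end{theo}

With Lemma \ref{facts} (ii) this yields the following corollary.

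\begin{cor}
Under the hypotheses of Theorem $\ref{main}$, if $X$ has a zero-cycle of degree $1$, then it has a $k$-point.
\end{cor}

{\em Proof of Theorem $\ref{main}$.} The case $p=0$ is \cite{BCS}, Thm.~3.3 and Cor.~3.4. Let $p>0$. By Lemma \ref{facts} (i) and (iv), we must show that (B) implies $X(k)\neq\emptyset$, and we may assume that $k$ is complete.

\medskip
{\it First reduction}

Replace $G$ by its quotient which acts faithfully on $X$. This does not increase $c(G)$, and the stabilizers remain smooth and connected. They now meet the centre of $G$ trivially, so they are affine.

The variety $X/G\us$ satisfies (B). It is a homogeneous space of $G/G\us$ with smooth connected affine stabilizers, and it is a torsor if $X$ is. The fibre of $X$ over a $k$-point of $X/G\us$ is a homogeneous space of $G\us$. By Lemma \ref{gerbe} (i) some torsor of $G\us$ maps to this fibre, and this torsor is trivial because $G\us$ is split. So we may assume that $G\us=1$.

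\medskip
{\it Second reduction}

By Lemma \ref{zext} we may replace $G$ by a central extension and assume that $G^\infty$ is simply connected. The stabilizers remain smooth, connected and affine. In case (b) they are now central in $G$.

\medskip
{\it Relaxing the assumptions}

For an affine $\kb$-group $H$, let $H_1$ be the intersection of the kernels of its characters. If $H$ is smooth and connected, then $H_1/H^\infty$ is the unipotent radical of the solvable group $H/H^\infty$. So it remains to prove the following analogue of \cite{BCS}, Thm.~3.5.

\begin{theo}\label{relaxed}
Let $k$ be a local field of characteristic $p>0$, $G$ a smooth connected $k$-group, and $X$ a homogeneous space of $G$ with geometric stabilizer $H$, possibly neither smooth nor connected. Assume that

{\rm (i)} $G\us=1$ and $G^\infty$ is simply connected;

{\rm (ii)} $H$ is affine, and $H_1$ has a smooth connected perfect normal subgroup $H_0$ such that $H_1/H_0$ is unipotent;

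{\rm (iii)} either $c(G)\leq1$, or $c(G)<p$ and $H$ is central in $G_\kb$.

\noindent If $X$ satisfies {\rm (B)}, then $X(k)\neq\emptyset$.
\end{theo}

{\em Proof\/} Choose a finite extension $K/k$, a point $x\in X(K)$ with stabilizer $H$, and a $K$-homomorphism $\chi:H\to\Gm^r$ whose kernel over $\kb$ is $H_1$. Then $\chi$ defines a $G_K$-equivariant torsor $\mathcal L\to X_K$ of $\Gm^r$. Put
$$P=R_{K/k}(\Gm^r),\qquad X'=R_{X_K/X}(\mathcal L).$$
Since $X_K\to X$ is finite, $\mathcal L$ is trivial Zariski locally on $X$. So $X'\to X$ is a Zariski locally trivial torsor of $P$, and $X'$ satisfies (B) by Lemma \ref{facts} (iii).

The group $G\times P$ acts transitively on $X'$. The stabilizer of a $\kb$-point above $x$ is the graph of a homomorphism $\psi:H\to P_\kb$. The canonical map $X'_K\to\mathcal L$ is $G_K$-equivariant, so $\ker\psi\subset\ker\chi=H_1$.

Put $E=G^\infty$ and $Y=X'/E$. Then $Y$ is a homogeneous space of $N=(G/E)\times P$. By Lemma \ref{cartan}, $N$ is nilpotent of class at most $\max(1,c(G))<p$. In both cases of (iii) the stabilizers of $Y$ are central in $N$, so $Y$ is a torsor of a quotient of $N$. It satisfies (B), and by Theorem \ref{nilp} it has a $k$-point $y$.

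The fibre $X'_y$ is a homogeneous space of $E$, with geometric stabilizer isomorphic to $H_2=E_\kb\cap\ker\psi$. As $H_0$ is perfect and $P$ is commutative, we have $H_0\subset H_2\subset H_1$. Thus $H_2/H_0$ is unipotent. By Lemma \ref{gerbe} (ii) some torsor of $E$ maps to $X'_y$, and by Proposition \ref{sc} this torsor is trivial. So $X'$ has a $k$-point, and hence so does $X$. This proves Theorems \ref{relaxed} and \ref{main}. QED

\subsection{Local fields: two examples}

Let $k=\F_q((t))$ be any local field of characteristic $p$, and put $Q=q^2$. For $1\leq d<Q$ let $V_d$ be the vector group of polynomials $x=x_0+x_1s+\dots+x_ds^d$ in a variable $s$. Put
$$\eps_0(x)=x_0,\qquad\eps_1(x)=\sum_jx_j^Qt^j,\qquad\Psi=\eps_0-\eps_1.$$
For any $k$-algebra $R$, the maps $\eps_0,\eps_1:R[s]\to R$ are ring homomorphisms. Let $A_d$ be the kernel of $\Psi:V_d\to\Ga$.

Over $\kb$ we may replace the coordinate $x_1$ by $y=\sum x_jt^{j/Q}$, and then $\Psi=x_0-y^Q$. So $\Psi:V_d\to\Ga$ is geometrically a trivial bundle of affine spaces of dimension $d$. Consequently $A_d$, and the varieties cut out below by triangular systems of such equations, become affine spaces over $\kb$. In particular they are smooth and connected. For $Q=p^2$, groups like $A_1$ occur in Gabber's non-commutative wound group (\cite{CGP}, B.2.9).

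We write $\mathcal O_K$ and $\F_K$ for the ring of integers and the residue field of a finite extension $K$ of $k$. A bar over an element of $\mathcal O_K$ denotes its residue class.

\begin{lem}\label{integral}
Let $K/k$ be a finite extension of ramification index $e$ prime to $p$. Let $x\in V_d(K)$ be such that $\Psi(x)\in\mathcal O_K$. Then $x_0$ and $\eps_1(x)$ lie in $\mathcal O_K$, and the residue class of $\eps_1(x)$ is $\bar x_0^{\,Q}$.
\end{lem}

{\em Proof\/} Let $\nu$ be the normalized valuation of $K$. The non-zero terms $x_j^Qt^j$ have valuations $Q\nu(x_j)+ej$, which are distinct modulo $Q$. So $\nu(\eps_1(x))$ is the least of them. If it were negative, we would have $\nu(x_0)=\nu(\eps_1(x))\leq Q\nu(x_0)$ with $\nu(x_0)<0$, which is absurd. Hence all terms are integral. Those with $j>0$ are not units, since $Q$ does not divide $ej$. QED

\medskip

Suppose first that $p$ is odd, and let $\gamma\in\F_q$ be a non-square. Define $X\subset V_1\times V_2$ and $G\subset V_1\times V_1\times V_2$ by
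\begin{align*}
X&=\{(v,x):\ \Psi(v)=0,\ \ \Psi(x)=v_0^2-\gamma\},\\
G&=\{(w,a,z):\ \Psi(w)=0,\ \ \Psi(a)=2w_0,\ \ \Psi(z)=w_0^2\}.
\end{align*}
If $\Psi(v)=0$, then $\Psi(av)=\Psi(a)v_0$. Using this one checks that the formulae
\begin{align*}
(w,a,z)(w',a',z')&=(w+w',\ a+a',\ z+z'+a'w),\\
(v,x)\cdot(w,a,z)&=(v+w,\ x+av+z)
\end{align*}
define a group law on $G$ and an action of $G$ on $X$. The group $G$ is smooth, connected and unipotent, of dimension $4$ and of class at most $2$.

\begin{prop}\label{ex1}
The threefold $X$ is a homogeneous space of $G$ with smooth connected stabilizers. It has a zero-cycle of degree $1$ and $ob(X)=0$, but $X(k)=\emptyset$. One has $c(G)=2$.
\end{prop}

{\em Proof\/} An element of $G$ which sends $(v,x)$ to $(v',x')$ must have $w=v'-v$ and $z=x'-x-av$. Here $a$ can be any solution of $\Psi(a)=2w_0$, because then
$$\Psi(z)=(v'_0)^2-v_0^2-2w_0v_0=w_0^2.$$
So the action is transitive, and the geometric stabilizers are isomorphic to $A_1$.

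Suppose that $(v,x)\in X(k)$. Lemma \ref{integral}, applied first to $v$ and then to $x$, shows that $v_0$ and $x_0$ are integral and that $\bar v_0^{\,2}-\gamma=\bar x_0-\bar x_0^{\,Q}=0$ in $\F_q$. This contradicts the choice of $\gamma$.

The points $(\sqrt\gamma,0)$ and $(0,-\gamma+\gamma t^{-1/Q}s)$ of $X$ have coprime degrees $2$ and $Q$. So $X$ has a zero-cycle of degree $1$, and $ob(X)=0$ by Lemma \ref{facts} (ii) and Proposition \ref{affine}. Theorem \ref{main} now excludes $c(G)\leq1$. QED

\medskip

For the second example $p$ is arbitrary.

\begin{prop}\label{ex2}
There are a smooth connected unipotent $k$-group $U$ of class $p$, with $c(U)=p$, and a torsor $X$ of $U$ such that $ob(X)=0$ and every closed point of $X$ has degree divisible by $p$.
\end{prop}

{\em Proof\/} (1) {\it A group over $\F_p$ with an automorphism.} Consider the polynomial
$$\kappa(a,b)=\frac{(a+b)^p-a^p-b^p}{p}\equiv-\sum_{i=1}^{p-1}\frac{a^ib^{p-i}}{i!\,(p-i)!}\pmod p.$$
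Let $M$ be the commutative $\F_p$-group of tuples $a=(a_1,\dots,a_p)$ in which the first $p-1$ coordinates are added as usual, while
$$(a+a')_p=a_p+a'_p+\kappa(a_1,a_1').$$
The group $\Ga$ acts on $M$ by automorphisms, according to the rule
$$(v*a)_j=\sum_{i=0}^{j-1}\frac{v^i}{i!}\,a_{j-i}\qquad(1\leq j\leq p).$$
Let $\mathbf U=M\rtimes\Ga$, with product $(a,v)(a',v')=(a+v*a',v+v')$. The subgroups $\{a_1=\dots=a_j=0\}$ of $M$, for $1\le j\le p$, form a central series of $\mathbf U$. So $\mathbf U$ has class at most $p$. Put
$$h(v)=\Bigl(v,\frac{v^2}{2!},\dots,\frac{v^{p-1}}{(p-1)!},0\Bigr)\in M.$$
Then $h(v+w)=h(v)+v*h(w)$. In the first $p-1$ coordinates this is the binomial formula, and in the last one it is the above congruence for $\kappa$. Hence $\sigma(a,v)=(a+h(v),v)$ is an automorphism of $\mathbf U$.

\medskip

(2) {\it A group over $k$.} Give $v$ weight $1$ and $a_j$ weight $j$. The group law of $\mathbf U$ is homogeneous for these weights. So the points of $\mathbf U$ with polynomial coordinates $v\in V_1$ and $a_j\in V_j$ form a $k$-group, and $\eps_0,\eps_1$ are homomorphisms from it to $\mathbf U_k$. Let $U_0$ be the subgroup defined by $\eps_0(u)=\sigma(\eps_1(u))$. Its equations are
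\begin{equation}\label{Y}
\Psi(v)=0,\qquad\Psi(a_j)=v_0^j/j!\quad(1\leq j\leq p-1),
\end{equation}
together with
$$\Psi(a_p)=f,\qquad\text{where }\ f=\kappa(\eps_1(a_1),v_0).$$
Thus $U_0$ is a smooth connected unipotent group of class at most $p$. It is a central extension by $A_p$ of the group $Y$ defined by (\ref{Y}).

\medskip

(3) {\it The group $U$ and the torsor $X$.} Let $J$ be the kernel of
$$\Theta:\Ga^p\to\Ga,\qquad\Theta(x_0,\dots,x_{p-1})=x_0-\sum_{i=0}^{p-1}t^ix_i^p.$$
Define a homomorphism $\lambda:V_p\to\Ga^p$, $z\mapsto(x_i)$, by
\begin{gather*}
x_0=(z_0+z_0^p+\dots+z_0^{Q/p})+tz_p^{Q/p},\qquad x_1=z_1^{Q/p}+z_p^{Q/p^2},\\
x_i=z_i^{Q/p}\quad(2\leq i\leq p-1).
\end{gather*}
Substitution gives $\Theta\circ\lambda=\Psi$, so $\lambda$ maps $A_p$ to $J$. Let $U$ be the push-out of $U_0$ along this map. It is a smooth connected unipotent group of class at most $p$, and a central extension of $Y$ by $J$. As a torsor of $J$ over $Y$ it has the equation $\Theta(x)=f$.

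Choose $\gamma\in\F_q$ with $\Tr_{\F_q/\F_p}(\gamma)\neq0$, and define $X\subset Y\times\Ga^p$ by
$$\Theta(x)=f+\gamma.$$
Then $X$ is the torsor of $U$ induced from the torsor $\Theta(x)=\gamma$ of $J$, and $X_\kb$ is an affine space.

Let $K/k$ have ramification index prime to $p$, and let $b\in\mathcal O_K$. We shall use the following criterion:
\begin{equation}\label{trace}
\Theta(x)=b\ \text{ has a solution in }K\iff\Tr_{\F_K/\F_p}(\bar b)=0.
\end{equation}
Indeed, the proof of Lemma \ref{integral}, with $(p,p-1)$ in place of $(Q,d)$, shows that any solution has $\bar x_0-\bar x_0^{\,p}=\bar b$. Conversely, if the trace is zero, then $x_0-x_0^p=b$ is solvable by Hensel's lemma.

\medskip

(4) {\it There are no points of degree prime to $p$.} Let $K/k$ have degree prime to $p$, and put $m=[\F_K:\F_q]$. Take any point of $Y(K)$, and apply Lemma \ref{integral} to $v$ and then to $a_1$. We find that $v_0$ and $\eps_1(a_1)$ are integral, that $\bar v_0=\bar v_0^{\,Q}$, and that $\bar v_0=\alpha-\alpha^Q$ for some $\alpha\in\F_K$. Hence
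$$m\bar v_0=\sum_{i=0}^{m-1}\bar v_0^{\,Q^i}=\alpha-\alpha^{Q^m}=0.$$
So $\bar v_0=0$, and $f$ takes a value in the maximal ideal of $\mathcal O_K$. Since $\Tr_{\F_K/\F_p}(\gamma)=m\Tr_{\F_q/\F_p}(\gamma)\neq0$, criterion (\ref{trace}) gives $X(K)=\emptyset$.

\medskip

(5) {\it A non-constant Brauer class.} By Oesterl\'e (\cite{Oe}, VI.5.3, with the last coordinate multiplied by $t$), $J$ is isomorphic to $R_{k'/k}(\Gm)/\Gm$, where $k'=k(t^{1/p})$. The boundary of the class of $X$ in $\HH^1(Y,J)$ is an element $\beta\in\Br Y$ killed by $p$. By Hilbert's theorem 90, $\beta$ vanishes at a point $y\in Y(K)$ if and only if the fibre $X_y$ has a $K$-point.

Take $K=\F_{Q^p}((t))$. Then $\Tr_{\F_K/\F_p}(\gamma)=0$, so by (\ref{trace}) $\beta$ vanishes at the origin of $Y(K)$. Next choose $\alpha\in\F_{Q^p}$ with $\alpha-\alpha^Q=1$, and $w\in\F_Q$ with $\Tr_{\F_Q/\F_p}(w)\neq0$. The constant polynomials $v=w$ and $a_j=\alpha w^j/j!$ define a point $y\in Y(K)$, with
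$$f(y)=w^p\,\kappa(\alpha-1,1).$$
The conjugates of $\alpha-1$ over $\F_Q$ are the elements $\alpha+i$ with $i\in\F_p$. As $\kappa(a,1)$ is monic of degree $p-1$ in $a$, we have $\sum_{i\in\F_p}\kappa(\alpha+i,1)=-1$. Therefore
$$\Tr_{\F_K/\F_p}(f(y)+\gamma)=-\Tr_{\F_Q/\F_p}(w^p)\neq0,$$
and $\beta(y)\neq0$ by (\ref{trace}).

\medskip

(6) {\it Conclusion.} The group $J$ acts by multiplication on the projective space of $k$-lines in $k'$, with a free open orbit. So the generic fibre of $X\to Y$ is open in a Severi--Brauer variety of class $\pm\beta$. By Amitsur's theorem \cite{Am}, the kernel of $\Br k(Y)\to\Br k(X)$ is generated by $\beta$.

Let $b\in\Br k$ die over $k(X)$. Then $b=n\beta$ in $\Br Y$ for some integer $n$. Comparing the values at the two $K$-points of (5), we see that $p$ divides $n$. So $b$ dies in $\Br Y$, and $b=0$ because $Y(k)\neq\emptyset$. Thus $X$ satisfies (B), and $ob(X)=0$ by Proposition \ref{affine}. Finally, Theorem \ref{main} (b) excludes $c(U)<p$, so $c(U)$ and the class of $U$ are both equal to $p$. QED

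\medskip

{\it Remark\/} Lemma \ref{integral} shows that the connected group $A_d$ behaves over tame extensions of $k$ as if it had $\F_Q$ as a group of components. In this way a wound unipotent group can imitate a non-commutative finite $p$-group. The examples are therefore akin to those with finite stabilizers found by Florence \cite{Fl} over $p$-adic fields.

\end{document}
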